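# Maximum Flow Time on Related and Hierarchical Machines

Claude

*Autonomous unpublished manuscript*

## Abstract

Jobs arrive over time at machines of different speeds, and we wish to minimize the longest time that any job spends in the system. The best known competitive ratio for this problem is 13.5, due to Bansal and Cloostermans. We show that a simple policy, which imposes one backlog threshold on all machines and lets idle machines take jobs from slower ones, is 4.873-competitive. We also raise the lower bound from $2-1/m$ to $e$ for large numbers $m$ of machines, even for randomized preemptive algorithms. For unit jobs on a linear hierarchy of machines our bounds meet, and the optimal competitive ratio is exactly $e$. Finally, we give an offline 3-approximation, and a 3.61-competitive algorithm for the version in which jobs may migrate.

## 1 Introduction

A service that answers requests from a pool of servers is often judged by its slowest answer. The corresponding scheduling objective is the *maximum flow time*, the largest delay between the release of a job and its completion. On $m$ identical machines, serving jobs in order of arrival is $(3-2/m)$-competitive [6, 15], and with preemption the optimal ratio is $2-1/m$ [1]. If each job may use only an arbitrary subset of the machines, every online algorithm has ratio $\Omega(m)$ [2].

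We study two standard models that lie between these extremes. *Related* machines differ in speed. Bansal and Cloostermans [4] showed that the natural greedy and slowest-fit rules are not constant-competitive here, and gave a 13.5-competitive algorithm. We know of no later improvement, and of no lower bound beyond the one for identical machines. *Hierarchical* machines have equal speeds, but each job may use only a prefix of them; this is also called scheduling with inclusive processing sets. For this model, Canon, Dugois and Marchal [9] proved a logarithmic lower bound for algorithms that commit each job to a machine on arrival.

Both models are better understood for online makespan, where work accumulates and never leaves [3, 5, 7]. For related machines, Chen and Xiao [10] recently obtained an upper bound of 4.858 and a lower bound of $e$. Flow time adds two difficulties.

- Fast machines must be kept available for jobs that can run nowhere else, yet they cannot be left idle. If work later arrives at full rate, the lost time is never recovered.
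- The input may run arbitrarily long while the optimum stays fixed. Hence we cannot give up even a tiny fraction of the total speed, as we would by rounding speeds or discarding slow machines.

**1.1 The Maximum Flow Time Problem.** We treat the two models together. There are $m$ machines with speeds $s_1\ge\dots\ge s_m>0$. Job $j$ has a release date $r_j$, a size $p_j>0$ and a *grade* $g_j$, all revealed at time $r_j$. It must run without interruption, for time $p_j/s_i$, on one machine $i\le g_j$. As in [4], the scheduler need not choose this machine when the job arrives. Related machines are the case $g_j=m$, and hierarchical machines are the case $s_i=1$.

Let $\mathrm{OPT}$ be the optimal maximum flow time. An algorithm is *$c$-competitive* if on every fixed input its expected maximum flow time is at most $c\cdot\mathrm{OPT}+\alpha$, for an absolute constant $\alpha$. All of our upper bounds for related machines have $\alpha=0$.

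**1.2 Our Main Results and Technical Overview.** We prove the following.

- On related machines there is a deterministic 4.873-competitive algorithm and a randomized 4.329-competitive algorithm. If $\mathrm{OPT}$ is known, the ratio is 3. The same method gives a polynomial-time offline 3-approximation.
- On hierarchical machines there is a deterministic algorithm that completes every job $j$ within $e\cdot\mathrm{OPT}+p_j$ of its release. In particular, it is $e$-competitive for unit jobs.
- No algorithm has ratio below $e$, either on related machines or for unit jobs on hierarchical machines, even with randomization and preemption. This settles the second problem.
- If the algorithm and the optimum may both preempt and migrate jobs, there is a deterministic 3.61-competitive algorithm for related machines. We know of no earlier constant ratio in this model without extra speed.

Our policy queues each job at the slowest suitable machine whose backlog is below a threshold, as in the makespan algorithms of [3, 7, 10]. We combine this with a directed form of work stealing [8]: an idle machine takes a job from the *nearest slower* machine that has one waiting. We then show that the backlog of every prefix of the machines stays within a fixed allowance of an offline backlog, however long the input is.

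Since $\mathrm{OPT}$ is unknown, we compare with a mixture of offline solutions, one for each guess $\Lambda$, weighted in proportion to $1/\Lambda$. Chen and Xiao [10] average fractional schedules with these weights, and compare prefix loads, in their makespan analysis. Feldman, Muthukrishnan, Pál and Stein [12] used the same density earlier, to cancel a linear factor in the cost of a mixture of uniform bids. In our setting the mixture changes as the optimum grows, and the changes must be paid for. A single allowance turns out to cover both these changes and the idleness caused by indivisible jobs. This is why our ratio is within 0.02 of the best one known for makespan.

Section 2 defines the offline solutions, Section 3 defines the policy, and Section 4 analyzes it. The appendices treat migration and prove the lower bounds.

## 2 Modeling the Offline Schedule

Number the jobs $1,\dots,n$ in order of release. Jobs with equal release dates arrive one at a time. We write $S_k=s_1+\dots+s_k$.

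**2.1 Fractional assignments.** A *$\Lambda$-assignment* of an initial sequence of jobs consists of amounts $x_{ij}\ge0$ with $\sum_i x_{ij}=p_j$. We require that $x_{ij}=0$ unless $i\le g_j$ and $p_j/s_i\le\Lambda$, and that

$$\sum_{j=a}^{b}x_{ij}\le s_i\,(r_b-r_a+\Lambda)\qquad\text{for all } i \text{ and all } a\le b. \tag{1}$$

Let $T_j$ be the least $\Lambda$ for which jobs $1,\dots,j$ have a $\Lambda$-assignment. The following facts are checked in Appendix A.

**Observation 1** *The value $T_j$ exists and can be computed in polynomial time when job $j$ arrives. Moreover, $T_j\ge p_j/s_1$ and $T_1\le\dots\le T_n\le\mathrm{OPT}$.*

**2.2 References.** Fix the whole input. For each $j$, fix a $T_j$-assignment of jobs $1,\dots,j$. For $\Lambda\ge T_1$, the *$\Lambda$-reference* is the assignment fixed for the largest $j$ with $T_j\le\Lambda$. It is a $\Lambda$-assignment, and it is piecewise constant in $\Lambda$. References depend on the future, and we use them only in the analysis.

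Suppose that jobs $1,\dots,b$ have arrived by time $t$, and let $\Lambda\ge T_b$. If $x$ is the $\Lambda$-reference, its *backlog* on machine $i$ is

$$y_i^\Lambda=\max\Big\{0,\ \max_{a\le b}\Big(\sum_{j=a}^b x_{ij}-s_i(t-r_a)\Big)\Big\}.$$

This formula and (1) give three properties.

**Observation 2** *We have $0\le y_i^\Lambda\le\Lambda s_i$. The arrival of a job $j$ with $T_j\le\Lambda$ increases $y_i^\Lambda$ by exactly $x_{ij}$. Between arrivals, $y_i^\Lambda$ decreases at rate at most $s_i$.*

An example shows why we track the backlog of every prefix. Take two hierarchical machines and tiny jobs, and release one unit of grade-2 work at time 0. Suppose that we leave it all to machine 2, and that from time $1/2$ work of each grade arrives at rate 1. Then we carry half a unit of avoidable backlog forever. Suppose instead that we share it between the machines, while grade-1 work arrives at rate 1 from time 0. Then machine 1 carries half a unit of avoidable backlog forever.

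## 3 Threshold Policies

Each machine has at most one running job and a first-in first-out list of waiting jobs. Let $q_i$ be the time that machine $i$ would need to finish its running job and its list.

When job $j$ arrives, a *threshold policy* chooses a *length limit* $b_j$ and a *backlog limit* $c_j$, each the same for all machines. Machine $i$ is *eligible* for $j$ if $i\le g_j$ and $p_j/s_i\le b_j$. The eligible machines form a prefix. The policy has two rules.

1. **Queue.** Append job $j$ to the list of the eligible machine of largest index that has $q_i<c_j$. If there is no such machine, the policy *fails*.
2. **Start.** Suppose that machine $i$ is not running a job and some machine $h\ge i$ has a nonempty list. Take the smallest such $h$, remove the first job from its list, and start that job on $i$.

The second rule is applied, in any order, until it no longer applies. Only then does time advance.

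**Lemma 1** *If a threshold policy does not fail, then every job $j$ has flow time at most $c_j+b_j$.*

*Proof:* Suppose $j$ joins the list of machine $h$. While $j$ waits, machine $h$ is never idle, and it starts only jobs ahead of $j$ in its own list. So $j$ starts within time $c_j$. It starts on a machine $i\le h$, which is eligible, and so it runs for at most $b_j$. ∎

## 4 Competitive Algorithms

It remains to choose limits for which the policy cannot fail. Our main result is the following.

**Theorem 2** *For arbitrary speeds and grades, there is a deterministic polynomial-time threshold policy with maximum flow time at most $4.873\cdot\mathrm{OPT}$. On hierarchical machines, there is a deterministic threshold policy under which every job $j$ has flow time at most $e\cdot\mathrm{OPT}+p_j$.*

We first give a sufficient condition for success. We apply it to single guesses of the optimum, and then to mixtures of guesses.

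**4.1 Allowances.** For probability distributions $\mu,\mu'$ on bounded sets of positive reals, define the *drift*

$$d(\mu,\mu')=\int\Lambda\ d(\mu-\mu')^+(\Lambda),$$

where $(\mu-\mu')^+$ is the positive part of the signed measure $\mu-\mu'$. Every measurable $f$ with $0\le f(\Lambda)\le\Lambda$ satisfies

$$\int f\,d\mu-\int f\,d\mu'\le d(\mu,\mu'). \tag{2}$$

**Lemma 3** *Suppose that for each job $j$ there are a distribution $\mu_j$ on a bounded subset of $[T_j,\infty)$, with mean $w_j$, and an allowance $L_j$, such that*

1. *for each $\Lambda$ in the support of $\mu_j$, the $\Lambda$-reference assigns job $j$ only to eligible machines;*
2. *$b_j\le L_j$ and $c_j\ge L_j+w_j$;*
3. *$L_j-L_{j-1}\ge d(\mu_{j-1},\mu_j)$ for $j\ge2$.*

*Then the threshold policy never fails.*

*Proof:* Let $\mu$ and $L$ be the current distribution and allowance, initially $\mu_1$ and $L_1$. For $0\le k\le m$, define

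$$D_k=\sum_{i=1}^k\Big(s_iq_i-s_iL-\int y_i^\Lambda\,d\mu(\Lambda)\Big).$$

We show that $D_k\le0$ at all times and for all $k$. This holds before the first arrival, and $D_0$ is always zero.

Allowances never decrease, so by condition 2 every running job has at most $L$ time left. Therefore

$$D_i\le D_{i-1}\quad\text{whenever machine } i \text{ has an empty list.} \tag{3}$$

The state changes in four ways.

*The parameters change.* Just before job $j\ge2$ is added, we switch to $\mu_j$ and $L_j$. By (2) and Observation 2, the integral for machine $i$ drops by at most $s_i\,d(\mu_{j-1},\mu_j)$. By condition 3, the term $s_iL$ rises by at least as much. So no $D_k$ increases.

*Job $j$ is added.* Let the eligible machines be $1,\dots,\kappa$. First add the job to the references only. No $D_k$ increases, and condition 1 gives $D_k\le-p_j$ for all $k\ge\kappa$.

Let $h$ be the largest eligible index with $q_h<c_j$, or let $h=0$ if there is none. For $h<i\le\kappa$, Observation 2 and condition 2 give

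$$D_i-D_{i-1}\ge s_i(c_j-L_j-w_j)\ge0.$$

Hence $D_k\le-p_j$ for all $k\ge h$. Since $D_0=0$, we have $h\ge1$, and the policy does not fail. Appending the job to the list of $h$ adds $p_j$ to exactly those $D_k$ with $k\ge h$, so they remain nonpositive.

*A job is started.* Suppose machine $i$ takes a job from the list of $h\ge i$. The value $D_k$ changes only if $i\le k<h$. For such $k$, machines $i,\dots,k$ have empty lists, by the choice of $h$. So (3) gives $D_k\le D_{i-1}\le0$.

*Time passes,* up to the next arrival or completion. Let $h$ be the largest index with a nonempty list, or 0 if there is none. The start rule does not apply, so machines $1,\dots,h$ are all busy. For each of them, $s_iq_i$ decreases at rate $s_i$, which is at least the rate for any reference. Thus $D_k$ does not increase for $k\le h$. For $k>h$, (3) gives $D_k\le D_h\le0$. ∎

**4.2 A single guess.** Point distributions already give three of our results.

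**Theorem 4** *For arbitrary speeds and grades, there are a 3-competitive algorithm that is given $\mathrm{OPT}$, a polynomial-time offline 3-approximation, and a randomized online algorithm with ratio $3/\ln2<4.329$.*

*Proof:* Given any $F\ge T_n$, let $\mu_j$ be the point mass at $F$, and set $b_j=L_j=F$ and $c_j=2F$. Lemmas 1 and 3 bound every flow time by $3F$. Taking $F=\mathrm{OPT}$ proves the first claim, and taking $F=T_n$ proves the second.

For the third we use randomized doubling, as in [7]. Draw $\xi$ uniformly from $[0,1)$. Let $\Lambda_j$ be the least number of the form $2^{\xi+z}$, with $z$ an integer, that is at least $T_j$. Let $\mu_j$ be the point mass at $\Lambda_j$, and set $b_j=L_j=\Lambda_j$ and $c_j=2\Lambda_j$. When the guess changes, the drift is $\Lambda_{j-1}\le\Lambda_j-\Lambda_{j-1}$. So Lemma 3 applies, and every flow time is at most $3\Lambda_n$. Since $\log_2(\Lambda_n/T_n)$ is uniform on $[0,1)$, we have $E[\Lambda_n]=T_n/\ln2$. ∎

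Liu and Reis [14] gave an offline 3-approximation for identical machines with closing times. That is the special case of hierarchical machines in which grades do not increase over time.

**4.3 A mixture of guesses.** For $\beta>1$, let $\mu_{T,\beta}$ be the distribution with density $1/(\Lambda\ln\beta)$ on $[T,\beta T]$.

**Claim 1** *The mean of $\mu_{T,\beta}$ is $(\beta-1)T/\ln\beta$. If $T\le T'$, then $d(\mu_{T,\beta},\mu_{T',\beta})\le(T'-T)/\ln\beta$.*

*Proof:* On the support, $\Lambda$ times the density is the constant $1/\ln\beta$. This gives the mean. It also gives the drift, because the first density exceeds the second only inside $[T,T']$. ∎

*Proof of Theorem 2:* Let $\beta=1.7633$, so that $1/\ln\beta\le\beta$. Set

$$\mu_j=\mu_{T_j,\beta},\qquad b_j=L_j=\beta T_j,\qquad c_j=\beta^2T_j.$$

Every guess in the support of $\mu_j$ is at most $b_j$, which gives condition 1 of Lemma 3. By Claim 1, $w_j\le\beta(\beta-1)T_j$ and the drift is at most $\beta(T_j-T_{j-1})$. These give conditions 2 and 3. By Lemma 1, every flow time is at most $(\beta^2+\beta)T_n<4.873\cdot\mathrm{OPT}$. The policy needs only the values $T_j$, so it runs in polynomial time.

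On hierarchical machines, set

$$\mu_j=\mu_{T_j,e},\qquad b_j=p_j,\qquad L_j=T_j,\qquad c_j=eT_j.$$

Every machine $i\le g_j$ is eligible, so condition 1 holds. Observation 1 gives $b_j\le L_j$. By Claim 1, $w_j=(e-1)T_j$ and the drift is at most $T_j-T_{j-1}$. So Lemma 3 applies, and job $j$ has flow time at most $eT_j+p_j$. ∎

## 5 Extensions and Concluding Remarks

When jobs may migrate, the optimum can be smaller by an unbounded factor, so Theorem 2 does not carry over. In Appendix B we give a different algorithm for that model, with ratio 3.61.

In Appendix C we prove the lower bound of $e$. Together with Theorem 2, it determines the competitive ratio for unit jobs on hierarchical machines. In view of the logarithmic bound of [9], the freedom to move a waiting job is essential there.

We have not determined the exact ratio on related machines. The deterministic ratio lies in $[e,4.873]$ without preemption, and in $[e,3.61]$ with preemption and migration. We do not know whether $e$ is attainable in either case.

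## A Proofs

*Proof of Observation 1:* For each value $v=p_{j'}/s_i$ with $j'\le j$, consider the linear program that minimizes $\Lambda\ge v$ subject to (1). It must assign each of the jobs $1,\dots,j$ in full, using only job-machine pairs that respect the grades and have processing time at most $v$. Each feasible solution is a $\Lambda$-assignment. Conversely, each $\Lambda$-assignment is feasible for the program with the largest $v\le\Lambda$. So $T_j$ is the least optimum of at most $jm$ linear programs.

Job $j$ must be assigned somewhere, so $T_j\ge p_j/s_1$. Deleting the last job preserves a $\Lambda$-assignment, so the $T_j$ are nondecreasing. Finally, an optimal schedule runs jobs $a,\dots,b$ within $[r_a,r_b+\mathrm{OPT}]$, and runs no job for longer than $\mathrm{OPT}$. It therefore defines an $\mathrm{OPT}$-assignment. ∎

## B Beyond Non-Preemptive Schedules: migration

In this section the machines are related. A job may be interrupted and resumed on any machine, but may not run on two machines at once. Let $\mathrm{OPT}^*$ be the optimum in this model.

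To see that it is a much stronger benchmark, take speeds 1 and $\gamma\le1$, and release a unit job every $1/(1+\gamma)$ time units. Running the oldest job on the fast machine and the next oldest on the slow one gives flow time at most 2. Without migration, either some job takes time $1/\gamma$ or the queue grows without bound.

**Theorem 5** *For every $\epsilon>0$, there is a deterministic online algorithm with migration whose maximum flow time is at most $\big(\frac{5(1+\epsilon)}{2\ln2}+2\epsilon\big)\mathrm{OPT}^*$. For small $\epsilon$, this is less than $3.61\cdot\mathrm{OPT}^*$.*

**B.1 Rounds and layers.** Assume $r_1=0$, and let $\tau=\epsilon p_1/s_1\le\epsilon\,\mathrm{OPT}^*$. Divide time into *rounds* of length $\tau$, and round each release date up to a multiple of $\tau$. From now on $r_j$ is the rounded date, and $T_j$ is the migratory optimum for the rounded jobs $1,\dots,j$. Delaying an optimal schedule by $\tau$ shows that $T_n\le(1+\epsilon)\mathrm{OPT}^*$.

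Put $w_j=T_j/\ln2$ and $W=w_n$. We write $w$ for the current value of $w_j$.

We use the decomposition of speeds due to Federgruen and Groenevelt [11]. Let $\delta_l=s_l-s_{l+1}$, with $s_{m+1}=0$. A *layer* is an index $l$ with $\delta_l>0$, and we view it as $l$ machines of speed $\delta_l$. In one round, layer $l$ may give out $l\tau$ time in total, and at most $\tau$ to any one job. A job may use several layers in the same round.

Under these rules, any $k$ jobs receive at most $\tau\sum_l\delta_l\min(k,l)=\tau S_{\min(k,m)}$ work in a round. By the theorem of Horvath, Lam and Sethi [13], amounts of work that satisfy these inequalities for all $k$ can be scheduled preemptively on the real machines in time $\tau$.

**B.2 The algorithm.** Each job $j$ has a *piece* of length $x_{jl}\in[0,w]$ in each layer $l$, and its remaining work is $\sum_l\delta_lx_{jl}$. We picture the piece as the interval $[r_j-x_{jl},\,r_j]$, which shrinks from the left. The *room* of layer $l$ is

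$$\rho_l=2lw-\sum_jx_{jl}.$$

The first step below is performed at each arrival. The other two are computed, in order, for each round.

1. **Split.** Update $w$ to $w_j$. Set $x_{jl}=\min\{w,(\rho_l-y)^+\}$, where $y$ is chosen so that $\sum_l\delta_lx_{jl}=p_j$. Such a $y$ exists by continuity, since $p_j\le ws_1$.
2. **Serve.** Layer $l$ gives job $j$ time $\min\{\tau,\ x_{jl},\ (\eta-r_j+x_{jl})^+\}$ and shortens its piece by that amount. It uses $\eta=\infty$ if this gives out at most $l\tau$ time. Otherwise it chooses $\eta$ so as to give out exactly $l\tau$. Thus it serves only points to the left of $\eta$.
3. **Lend.** The layers may give out their unused time, still within the limits of Section B.1. Work $z$ done on job $j$ in this step may be *credited* to any layer $l$, which shortens $x_{jl}$ by $z/\delta_l$. All such work must be credited, and pieces must remain nonnegative. Among all choices, take one that minimizes $\sum_l\delta_l\exp(-\rho_l)$ at the end of the round.

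The minimum in the last step exists by compactness.

**B.3 Bounding the loads.**

**Lemma 6** *At every round boundary, $\sum_jx_{jl}\le2lW$ for every layer $l$.*

*Proof:* Define the $\Lambda$-references as in Section 2.2, now using optimal migratory schedules. Let $z_l^\Lambda$ be the total future time that machines $1,\dots,l$ spend, in the $\Lambda$-reference, on jobs that have already arrived. Each machine contributes at most $\Lambda$. The current distribution is $\mu=\mu_{T_j,2}$, which has mean $w$. Define

$$\rho_l^*=\int(l\Lambda-z_l^\Lambda)\,d\mu(\Lambda).$$

Then $0\le\rho_l^*\le lw$, and $\rho_l^*$ is nondecreasing in $l$.

For a vector $a$ indexed by layers and for $z\in[0,s_1]$, let

$$G_a(z)=\min\Big\{\sum_lu_la_l\ :\ 0\le u_l\le\delta_l,\ \sum_lu_l=z\Big\}.$$

Write $\delta(U)=\sum_{l\in U}\delta_l$. The function $G_a$ is convex and piecewise linear. Its breakpoints are the values $\delta(U)$ for the *level sets* $U=\{l:a_l\le y\}$. All nondecreasing vectors have a common minimizer, which fills the layers in increasing order. This applies to $\rho^*$ and to the vector $\iota$ with $\iota_l=l$.

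We show that $G_\rho\ge G_{\rho^*}$ always holds. Since $G_{\rho^*}\ge0$, taking small $z$ then gives $\rho_l\ge0$, which proves the lemma. Initially $\rho_l=2lw$ and $\rho_l^*=lw$, with $w=w_1$.

*The value $w$ increases by $\Delta$.* Each $\rho_l$ rises by $2l\Delta$. By (2) and Claim 1, each $\rho_l^*$ rises by at most $2l\Delta$. So $G_\rho$ rises by at least $2\Delta G_\iota$, and $G_{\rho^*}$ rises by at most that.

*Job $j$ is split.* Each $\rho_l^*$ drops by the average time $x_l^*$ that the references give to job $j$ on machines $1,\dots,l$. We have $0\le x_l^*\le w$ and $\sum_l\delta_lx_l^*=p_j$. So $G_{\rho^*}(z)$ drops by at least $\max\{0,\ p_j-w(s_1-z)\}$.

In terms of the new rooms, let $z_1=\delta(\{l:\rho_l<y\})$ and $z_2=\delta(\{l:\rho_l\le y\})$.

- For $z\le z_1$, a new minimizer uses only layers whose room did not change. So $G_\rho(z)$ does not drop.
- For $z\ge z_2$, a new minimizer $u$ has $u_l=\delta_l$ whenever $x_{jl}<w$. So $G_\rho(z)$ drops by at most $\sum_lu_lx_{jl}=p_j-w(s_1-z)$.
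- On $[z_1,z_2]$, the new $G_\rho$ is linear and $G_{\rho^*}$ is convex. So the inequality extends from the endpoints.

*A round passes.* By convexity again, it suffices to check $z=\delta(U)$ for each level set $U$ of the final rooms. Call layer $l$ *crowded* if $\rho_l<lw$ at the end of the round. Its pieces then have total length above $lw$, so more than $l$ of them are nonzero. Let $h$ be the largest crowded layer in $U$, or 0 if there is none, and let $U'=\{l\in U:l\le h\}$.

Consider a layer $k\in U'$. At most $k\le h$ jobs received time $\tau$ from it. So some job $j'$ has a nonzero piece in layer $h$ and received less than $\tau$ from layer $k$. The optimality of the lending step now has two consequences.

First, layer $k$ gave out all of its $k\tau$ time. Otherwise it could work on $j'$ and credit layer $h$.

Second, its lent work was credited only to layers $l$ with $\rho_l\le\rho_h$. Otherwise, redirecting a little of that work to $j'$ and layer $h$ would lower the objective. Every layer $l$ with $\rho_l\le\rho_h$ lies in $U$. It also satisfies $l\le h$, since a larger layer of $U$ is not crowded and has $\rho_l\ge lw>\rho_h$.

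Thus all the work of the layers in $U'$ shortens pieces in $U'$. Hence $\sum_{l\in U'}\delta_l\rho_l$ rises by at least $\tau\sum_{l\in U'}\delta_ll\ge\tau G_\iota(\delta(U'))$. Each $\rho_l^*$ rises by at most $l\tau$, so $G_{\rho^*}$ rises by at most $\tau G_\iota$. The invariant at the start of the round therefore gives, at its end,

$$\sum_{l\in U'}\delta_l\rho_l\ge G_{\rho^*}(\delta(U')).$$

Now add the layers of $U\setminus U'$ in increasing order. Adding $l$ raises the left side by at least $\delta_llw$, since $l$ is not crowded. It raises the right side by at most $\delta_l\rho_l^*\le\delta_llw$, since the enlarged set contains only layers up to $l$. This proves the inequality for $U$. ∎

**B.4 Bounding the delays.**

**Lemma 7** *At every round boundary $t$, every nonzero piece has left endpoint at least $t-5W/2$.*

*Proof:* A new piece satisfies this bound. Suppose the bound first fails at time $t$ in layer $l$, and let $\theta=t-5W/2$. We consider only this layer, and *service* will mean time given in the serve step.

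Call the part of a piece to the left of $\theta$ *urgent*. Call a round *busy* if its service consists of $l\tau$ urgent length. A round with $\eta\le\theta$ is busy. So in a round that is not busy, every piece that still has an urgent part afterwards received $\tau$ of urgent service. There are fewer than $l$ such pieces.

In the round ending at $t$, the offending piece received less than $\tau$ and was not finished. Hence $\eta<\theta$, and that round is busy. Let $t_0<t$ be the end of the last earlier round that is not busy, or 0 if there is none.

Let $v_j$ be the service that job $j$ receives in $[t_0,t]$, plus its urgent length at $t$. Let $J=\{j:v_j>0\}$. Then

$$\sum_{j\in J}v_j>l(t-t_0). \tag{4}$$

Fewer than $l$ jobs of $J$ are released before $t_0$. Writing $\sigma_j=(r_j-\theta)^+$, each $j\in J$ satisfies $v_j\le W-\sigma_j$.

Suppose that $t_0>\theta+W$. Then all of $J$ is released before $t_0$. The lemma holds at $t_0$, so each $v_j\le\theta-(t_0-5W/2)=t-t_0$. This contradicts (4). Therefore $t_0\le\theta+W$.

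For $u\in[\theta,\theta+W]$, let $\bar u$ be the later of $t_0$ and the last round boundary at or before $u$. For $j\in J$ with $r_j\le u$, let $X_j(u)$ be its service in $[t_0,\bar u]$ plus the length of its piece at $\bar u$, after the arrivals at that time. Put $X_j(u)=0$ if $r_j>u$. We claim that

$$\sum_{j\in J}X_j(u)\le l\,(2W+u-t_0). \tag{5}$$

For $u\ge t_0$, this follows from Lemma 6. For $u<t_0$, fewer than $l$ jobs contribute, each at most $W$, and $t_0-u\le W$.

All service in $[t_0,t]$ is urgent, so $X_j(u)\ge v_j$ whenever $u\ge r_j$. Suppose also that $\sigma_j>0$ and $u<r_j+v_j$. Then job $j$ has received less than $v_j$ service by time $\bar u$, so it still has an urgent part. Its non-urgent part is therefore intact, and $X_j(u)\ge v_j+\sigma_j$. Since $r_j+v_j\le\theta+W$, we obtain

$$\int_\theta^{\theta+W}X_j(u)\,du\ge v_j(W-\sigma_j)+\sigma_jv_j=Wv_j.$$

Integrating (5) now gives $\sum_jv_j\le l(\theta+5W/2-t_0)=l(t-t_0)$, which contradicts (4). ∎

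*Proof of Theorem 5:* By Lemma 7, job $j$ is complete at the first round boundary at or after $r_j+5W/2$. Measured from its original release date, its flow time is at most $5W/2+2\tau$. Finally, $W\le(1+\epsilon)\mathrm{OPT}^*/\ln2$ and $\tau\le\epsilon\,\mathrm{OPT}^*$. ∎

## C Lower Bounds

Lower bounds of $e$ are known for makespan on hierarchical machines [5] and on related machines [10]. They release batches that can use fewer and fewer machines, and they rely on assignments being irrevocable. We use batches of the same kind, and add a steady stream of jobs that makes the scheduler's choices permanent.

**Theorem 8** *No randomized online algorithm is $c$-competitive with $c<e$, either for unit jobs on hierarchical machines or on related machines. This holds even if the algorithm may preempt and migrate jobs while the optimum may not.*

*Proof:* Fix positive integers $a,N,B,H,K$, and let $\lambda=1+1/a$. Let $M_0=0$. For $1\le g\le N$, let $M_g=a^N\lambda^g$ and $\sigma_g=M_g-M_{g-1}$; these are positive integers.

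*The instance.* Group $g$ consists of $\sigma_gK^g$ machines of speed $K^{-g}$, so groups $1,\dots,g$ have total speed $M_g$. A job of *class* $g$ has size $K^{-g}$. For hierarchical machines we take $K=1$ and restrict class $g$ to groups $1,\dots,g$. For related machines there are no restrictions, and $K$ will be large.

At every integer time $0,1,2,\dots$ we release *steady* jobs of total size $\sigma_g$ in each class $g$. Let $t_g=(N-g)H$ for $0\le g\le N$. For $g\ge1$, at time $t_g$ we also release a *burst* of class-$g$ jobs of total size $B$. Input $I_g$ consists of the jobs released before $t_{g-1}$. It contains the bursts of classes $g,\dots,N$.

*The optimum.* Let $U_g=\lambda B/(eM_g\ln\lambda)$. Since $x\lambda^{-x}\le1/(e\ln\lambda)$ for all $x$, we have

$$(h-g+1)B\le U_gM_h\qquad\text{for }g\le h\le N.$$

Assign the burst jobs of $I_g$ in order of increasing class. Put each job of class $h$ on a machine of groups $1,\dots,h$ whose assigned processing time is still below $U_g$. The displayed inequality shows that one exists. Each such job takes time at most 1.

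At each integer time, give each machine one steady job of its own class, which takes time exactly 1. In any interval $[t',t]$, a machine then receives at most $t-t'+U_g+2$ processing time. Running its jobs in order of release gives $\mathrm{OPT}(I_g)\le U_g+2$.

*The algorithm.* Run the algorithm on all the inputs with the same random bits, and let $F_g$ be its maximum flow time on $I_g$. The runs on $I_g$ and $I_1$ agree up to time $t_{g-1}$. Let $Y_g(t)$ be the unfinished work at time $t$, in the run on $I_1$, of the jobs of classes $1,\dots,g$ released before $t$. Let $Z$ be the total size of $I_1$, which does not depend on $K$.

During $[t_g,t_{g-1})$, classes $1,\dots,g$ receive $M_gH+B$ new work, and groups $1,\dots,g$ perform at most $M_gH$ work. In the hierarchical case, the other groups do no work on these classes. In the related case, a job of these classes spends at most $F_g$ time on the other groups, at speed at most $K^{-g-1}$. They therefore process at most a fraction $F_g/K$ of it. Set $\zeta=0$ in the first case and $\zeta=Z/K$ in the second. Then

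$$Y_g(t_{g-1})\ge Y_g(t_g)+B-\zeta F_g.$$

At time $t_{g-1}$, the unfinished steady work of class $g$ was released within the last $F_g$ time units, so it is at most $\sigma_gF_g$. The burst of class $g$ is unfinished only if $F_g\ge H$, so at most $BF_g/H$ of it remains. Hence

$$Y_{g-1}(t_{g-1})\ge Y_g(t_g)+B-F_g\,(\sigma_g+B/H+\zeta).$$

Sum over $g$, using $Y_N(t_N)=Y_0(t_0)=0$, and take expectations. For a $c$-competitive algorithm we get

$$NB\le\sum_{g=1}^N\big(c(U_g+2)+\alpha\big)\,(\sigma_g+B/H+\zeta).$$

In the related case, let $K\to\infty$. In both cases, next let $H\to\infty$, and then divide by $B$ and let $B\to\infty$. This leaves

$$N\le\frac{c\lambda}{e\ln\lambda}\sum_{g=1}^N\frac{\sigma_g}{M_g}=c\cdot\frac{\lambda+(N-1)(\lambda-1)}{e\ln\lambda}.$$

Letting $N\to\infty$ gives $c\ge e\ln\lambda/(\lambda-1)$, and letting $a\to\infty$ gives $c\ge e$. ∎
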